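\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}
\newcommand{\sss}{\par\medskip\noindent\refstepcounter{equation}{\bfseries(\theequation)}\ }

\newcommand{\llbr}{[\negthinspace[}
\newcommand{\rrbr}{]\negthinspace]}
\newcommand{\llpar}{(\negthinspace(}
\newcommand{\rrpar}{)\negthinspace)}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathscr{P}}
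\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\age}{\mathrm{age}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\gro}{\mathcal{M}_k^{\widehat{\mu}}}

\begin{document}
\title[Fixed points on equivariant Kulikov models]{Motivic zeta functions and fixed points on equivariant Kulikov models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Halle and Nicaise proved that the motivic zeta function of a degenerating Calabi-Yau variety with an equivariant Kulikov model has a single pole, and deduced an analog of the monodromy conjecture. We give a short proof, under the same hypotheses and in the same equivariant Grothendieck ring. We compute the coefficients by a fixed point formula whose terms are periodic, so that the zeta function becomes a finite sum of geometric series.
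\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau variety over $K=\C\llpar t\rrpar$, and let $\omega$ be a volume form on $X$. The motivic integrals of $\omega$ over the fields $K(n)=\C\llpar t^{1/n}\rrpar$ are the coefficients of a power series $Z_{X,\omega}(T)$, the motivic zeta function. It is a rational function, and every component of the special fiber of a normal crossings model of $X$ contributes a candidate pole. Many of these candidates cancel. One says that $X$ has the \emph{Monodromy Property} if those that survive correspond to monodromy eigenvalues on the cohomology of $X$.

Halle and Nicaise established this property for abelian varieties in \cite{HN-ab}. In \cite{HN} they extended it to all $X$ that have an \emph{equivariant Kulikov model}: a normal crossings model $\cY$ of $X\times_K K(d)$, for some $d$, that has trivial logarithmic canonical bundle and carries the action of the Galois group $\mu_d$. Their main theorem \cite[5.3.2]{HN} states that $Z_{X,\omega}(T)$ then has exactly one pole. Further cases of the Monodromy Property have since been obtained, for instance in \cite{jaspers,pagano,LuNi}, but we know of no other proof of this theorem.

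The argument in \cite{HN} goes through the quotient of a modification of $\cY$ by $\mu_d$. Gabber's theory of very tame actions and rigidification, adapted to log algebraic spaces, shows that this quotient is log smooth locally in the Nisnevich topology, for suitable auxiliary log structures. The formula of Bultot and Nicaise for log smooth models \cite{BuNi} is applied on each chart, and the results are assembled by motivic integration on formal schemes and rigid varieties.

In this article we reprove the theorem (Theorem \ref{thm:main}) without any of these tools. We keep its full generality: $\cY$ is an algebraic space, its special fiber need not be reduced or have smooth components, and the coefficients of the zeta function retain their monodromy action. The idea is to take fixed points instead of quotients. A $K(n)$-point of $X$ is a $K(nd)$-point that is fixed by a group of order $d$. We sort the $K(nd)$-points by the vector $v$ of their orders of contact with the components of $\cY_k$. The leading coefficients of the points of type $v$ form a smooth space that depends only on the support of $v$, and \emph{the action of the group of order $d$ on this space depends only on $v$ modulo $d$}. Summing over each residue class of $v$ gives a geometric series. This yields a closed formula for $Z_{X,\omega}(T)$ that does not require the Kulikov condition (Theorem \ref{thm:formula}). On a Kulikov model, all its denominators define the same pole.

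Apart from basic facts on algebraic spaces, the proof uses only resolution of singularities, Hensel's lemma and the virtual Poincar\'e polynomial. It quotes no theorem on motivic integration. To deduce the Monodromy Property (Corollary \ref{cor:MP}) one needs, in addition, a standard description of the limit Hodge filtration. That short last step is the one in \cite[3.3.3]{HN}; we include it for completeness and claim no novelty for it.

Several ingredients have a history. The use of fixed loci to descend N\'eron models is due to Edixhoven \cite{edix}, and was extended to weak N\'eron models by Hartmann \cite{hartmann}. For schemes, and without the monodromy action, our fixed point formula (Proposition \ref{prop:fixed}) follows from results of Halle and Nicaise on Weil restriction that are presented by Pagano in \cite[\S\S2.3--2.5]{pagano}. We prove the version we need by adapting the jet argument of Denef and Loeser \cite[Lemma 3.4]{DL-germs}; ages enter as in their work on the McKay correspondence \cite{DL-mckay}. Sorting arcs by contact orders and leading coefficients is the classical way to compute motivic zeta functions (see \cite{looijenga}), and a formula of the same shape as ours, for divisors on varieties with abelian quotient singularities, appears in \cite{LMVV}. Our contribution is to show that these methods apply directly to $\cY$, monodromy action included.

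The paper is organized as follows. Section \ref{sec:zeta} recalls the definitions, and Section \ref{sec:fixed} proves the fixed point formula. In Section \ref{sec:kulikov} we evaluate it on an equivariant model and deduce the main theorem.

\section{Motivic zeta functions}\label{sec:zeta}

\subsection{Preliminaries}
\sss We write $k=\C$, $R=k\llbr t\rrbr$, $R(n)=k\llbr t^{1/n}\rrbr$ and $\ee(x)=\exp(2\pi i x)$. The Galois group of $K^a=\bigcup_n K(n)$ over $K$ is $\widehat{\mu}=\varprojlim\mu_n$. Let $\sigma$ be the topological generator that acts on $\Spec R(n)$ by
$$\sigma^*t^{1/n}=\ee(1/n)\,t^{1/n}.$$
To give an action of $\widehat{\mu}$ through a finite quotient is to give an automorphism of finite order, which we also call $\sigma$. The generator used in \cite{HN} is $\sigma^{-1}$. This makes no difference, because the eigenvalues of $\sigma$ on $H^*(X\times_K K^a,\Q)$ form a set of roots of unity that is stable under complex conjugation.

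\sss Algebraic spaces over $k$ or $R(n)$ are separated and of finite type. Throughout, $X$ is a geometrically connected, smooth and proper $K$-scheme of dimension $g$, and $\omega$ is a nowhere vanishing $g$-form on $X$. We put $X(n)=X\times_K K(n)$ and keep the notation $\omega$ for the pullback to $X(n)$. A \emph{model} of $X(n)$ is a flat algebraic space over $R(n)$ with generic fiber $X(n)$. It is \emph{equivariant} if the Galois action of $\mu_n$ extends to it. If $\cU$ is a smooth model and $C$ is a connected component of $\cU_k$, then $\ord_C\,\omega$ is the integer $a$ for which $t^{-a/n}\omega$ generates $\Omega^g_{\cU/R(n)}$ along $C$.

\subsection{The equivariant Grothendieck ring}
\sss The ring $K_0^{\widehat{\mu}}(\mathrm{Var}_k)$ is generated by the classes of $k$-schemes of finite type with an automorphism $\sigma$ of finite order that admit a finite partition into $\sigma$-stable affine subschemes. One imposes the scissor relations, and the relation $[V]=\LL^r[Y]$ whenever $V\to Y$ is an equivariant affine bundle of rank $r$, that is, an equivariant torsor under an equivariant vector bundle of rank $r$. Here $\LL$ is the class of the affine line with trivial action. We set $\gro=K_0^{\widehat{\mu}}(\mathrm{Var}_k)[\LL^{-1}]$.

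Let $Y$ be an algebraic space over $k$ with an automorphism $\sigma$ of finite order. It has a dense affine open subscheme, which becomes $\sigma$-stable after intersecting it with its translates. By Noetherian induction, $Y$ has a finite partition into stable affine subschemes. The sum of their classes is independent of the partition and defines $[Y]$. Both kinds of relations remain valid. By a \emph{$\sigma$-component} of $Y$ we mean the union of a $\sigma$-orbit of connected components.

\begin{lemma}\label{lem:classes}
Let $f\colon Y'\to Y$ be an equivariant morphism of such spaces.
\begin{enumerate}
\item If $f$ is bijective on $k$-points, then $[Y']=[Y]$.
\item If $f$ is a $\Gm^r$-torsor and $\sigma$ commutes with $\Gm^r$, then $[Y']=(\LL-1)^r[Y]$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may assume that both spaces are reduced. As $k$ has characteristic zero, $f$ is an isomorphism over a dense open subspace, which we can take to be $\sigma$-stable. Now use Noetherian induction.

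(2) Dividing by one factor at a time, we reduce to $r=1$. Then $Y'$ is the complement of the zero section in an equivariant line bundle over $Y$.
\end{proof}

\subsection{The zeta function and its poles}
\sss\label{sss:zeta} An equivariant weak N\'eron model of $X(n)$ is a smooth equivariant model $\cU$ that is a scheme and satisfies $\cU(R(n))=X(K(n))$. The motivic integral and the motivic zeta function are defined by
$$\int_{X(n)}|\omega|=\sum_{C}[C]\LL^{-\ord_C\omega},\qquad
Z_{X,\omega}(T)=\sum_{n>0}\Big(\int_{X(n)}|\omega|\Big)T^n\ \in\gro\llbr T\rrbr,$$
where $C$ runs through the $\sigma$-components of $\cU_k$ \cite[\S\S2.2--2.3]{HN}. The independence of the choice of $\cU$ will be reproved along the way.

\sss For a set $S$ of rational numbers, consider the subring
$$\mathcal{R}_S=\gro\left[T,\frac{1}{1-\LL^aT^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ a/b\in S}$$
of $\gro\llbr T\rrbr$. A rational number $q$ is a \emph{pole} of $Z_{X,\omega}(T)$ if this series does not lie in $\mathcal{R}_{\Q\setminus\{q\}}$. We say that $X$ has the \emph{Monodromy Property} if $Z_{X,\omega}(T)\in\mathcal{R}_S$ for a finite set $S$ such that $\ee(q)$ is an eigenvalue of $\sigma$ on $H^*(X\times_K K^a,\Q)$ for all $q\in S$.

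\sss\label{sss:min} For a regular model $\cY$ of $X(d)$, we denote by
$$\cK_{\cY}=\omega_{\cY/R(d)}(\cY_{k,\red}-\cY_k)$$
its logarithmic canonical bundle, and by $\mathrm{div}_{\cY}(\omega)$ the divisor of $\omega$ as a rational section of $\cK_{\cY}$. Let $\cX$ be an snc-model of $X$: a regular proper model over $R$ that is a scheme and whose special fiber $\sum_i N_iE_i$ has strict normal crossings. If $\mathrm{div}_{\cX}(\omega)=\sum_i\nu_iE_i$, then the \emph{minimal weight} of $\omega$ is
$$\min(\omega)=1+\min_i\,\nu_i/N_i.$$
This is the minimum of the weight function of \cite{MuNi}, and it is independent of $\cX$.

\section{A fixed point formula}\label{sec:fixed}

\subsection{Test models}
\sss\label{sss:setup} In this section we fix positive integers $n$ and $d$, and we put
$$A=R(nd),\qquad \tau=t^{1/nd},\qquad \varpi=\tau^d=t^{1/n},\qquad H=\Gal(K(nd)/K(n)).$$
The group $H$ is generated by $\sigma^n$, and $(\sigma^n)^*\tau=\ee(1/d)\tau$.

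\begin{definition}
A \emph{test model} is a smooth equivariant model $\cW$ of $X(nd)$ such that every point of $X(K(n))$ extends to an $A$-point of $\cW$. Equivalently, $\cW(A)^H=X(K(n))$.
\end{definition}

\sss\label{sss:age} The fixed locus $\cW_k^H$ is smooth, since the action of $H$ on the completed local ring at a fixed point can be linearized. Let $F$ be a $\sigma$-component of $\cW_k^H$ and let $p\in F(k)$. Write the eigenvalues of $\sigma^n$ on the tangent space $T_p\cW_k$ as $\ee(a_1/d),\dots,\ee(a_g/d)$, with integers $0\le a_l<d$. Let $C$ be the connected component of $\cW_k$ through $p$. The numbers
$$\age(F)=\frac{a_1+\dots+a_g}{d},\qquad \ell(F)=\age(F)+\frac{\ord_C\,\omega}{d}$$
do not depend on $p$, and $\dim F$ is the number of indices $l$ with $a_l=0$.

\sss\label{sss:lattice} The number $\ell(F)$ measures the volume of a lattice. Let $x\in X(K(n))$ be a point with reduction $p$. The group $H$ acts semilinearly on the free $A$-module $x^*T_{\cW/A}$, and the invariants form an $R(n)$-lattice
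$$\Lambda_x(\cW)=(x^*T_{\cW/A})^H\ \subset\ T_xX(n).$$
By averaging, an eigenbasis of $T_p\cW_k$ lifts to a basis $b_1,\dots,b_g$ of $x^*T_{\cW/A}$ with $\sigma^n_*b_l=\ee(a_l/d)b_l$. Then $\sigma^n_*(\tau^rb_l)=\ee((a_l-r)/d)\,\tau^rb_l$, so the vectors $\tau^{a_l}b_l$ form a basis of $\Lambda_x(\cW)$. Hence \emph{$\ell(F)$ is the $\varpi$-adic order of the value of $\omega$ on a basis of $\Lambda_x(\cW)$}.

\subsection{Invariant jets}
\sss\label{sss:jets} For $r\geq 1$, let $\cL_r(\cW)$ be the functor that sends a $k$-algebra $S$ to the set $\cW(S\otimes_k A/\tau^r)^H$ of invariant jets. The generator $\sigma$ acts on it by $x\mapsto\sigma\circ x\circ\sigma^{-1}$, and $\cL_1(\cW)=\cW_k^H$.

Let $r\le r'\le 2r$. Since $\cW$ is smooth, the lifts modulo $\tau^{r'}$ of a jet $x\in\cL_r(\cW)(S)$ form a non-empty torsor under the projective $S$-module $x^*T_{\cW/A}\otimes_A(\tau^rA/\tau^{r'}A)$. The group $H$ acts affinely on this torsor and fixes the barycenter of each orbit. So the invariant lifts form a non-empty torsor under the invariant part of that module, which is a direct summand compatible with base change in $S$. In other words,
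$$\cL_{r'}(\cW)\to\cL_r(\cW)$$
is an equivariant affine bundle.

It follows that each $\cL_r(\cW)$ is a smooth algebraic space over $k$. As $A$ is complete, each of its $k$-points is the jet of a point of $X(K(n))$. In particular, $\ell(F)$ is an integer, by \eqref{sss:lattice}. Above $F$, the rank of $\cL_{r+1}(\cW)\to\cL_r(\cW)$ is the number of indices $l$ with $a_l\equiv r \bmod d$. Summing these ranks over $1\le r<dm$, we find
\begin{equation}\label{eq:jets}
[\cL_{dm}(\cW)|_F]=[F]\,\LL^{gm-\dim F}\qquad(m\geq 1).
\end{equation}

\subsection{Computation of the motivic integral}

\begin{prop}\label{prop:fixed}
For every test model $\cW$, we have
\begin{equation}\label{eq:fixed}
\int_{X(n)}|\omega|=\sum_F\,[F]\,\LL^{g-\dim F-\ell(F)}
\end{equation}
in $\gro$, where $F$ runs through the $\sigma$-components of $\cW_k^H$.
\end{prop}
\begin{proof}
If $\cU$ is an equivariant weak N\'eron model of $X(n)$, then $\cU\times_{R(n)}A$ is a test model, and $H$ acts trivially on its special fiber. For this model, \eqref{eq:fixed} is the definition of the integral. So we must show that any two test models $\cW_1$ and $\cW_2$ give the same right hand side.

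\emph{Step 1: some test model maps to both.} Let $\cZ$ be the schematic closure of the diagonal copy of $X(nd)$ in $\cW_1\times_A\cW_2$. Reduced Noetherian quasi-excellent $\Q$-schemes have a resolution of singularities that is an isomorphism over the regular locus and is functorial for regular morphisms \cite[Theorem 1.2.1 and \S5.1]{temkin}. Functoriality lets us apply it to algebraic spaces, and equivariantly. We get a regular equivariant model $\cZ'$ that is proper over $\cZ$. Every point of $X(K(n))$ extends to an $A$-point of $\cZ$, hence of $\cZ'$. Sections of a regular model pass through its smooth locus \cite[3.1/2]{BLR}, so the smooth locus of $\cZ'$ is a test model.

It now suffices to treat an equivariant morphism of test models $h\colon\cV\to\cW$ that is the identity on $X(nd)$. We fix a $\sigma$-component $F$ of $\cW_k^H$, and let $G$ run through the $\sigma$-components of $\cV_k^H$ that map into $F$. We will prove that
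\begin{equation}\label{eq:compare}
\sum_G\,[G]\,\LL^{-\dim G-\ell(G)}=[F]\,\LL^{-\dim F-\ell(F)}.
\end{equation}

\emph{Step 2: the map on jets.} If $x\in X(K(n))$ reduces into $G$, then $\Lambda_x(\cV)$ is a sublattice of $\Lambda_x(\cW)$ of colength $\rho_G=\ell(G)-\ell(F)$, by \eqref{sss:lattice}. The Jacobian determinant of $h$ is invertible on the generic fiber, so it divides $\tau^{\epsilon}$ for some $\epsilon\geq0$. Choose $m$ larger than $\epsilon$ and all the $\rho_G$, and put $r=dm$.

Over $B_G=\cL_r(\cV)|_G$, the morphism $h$ induces an equivariant morphism of affine bundles of rank $gm$,
$$\cL_{2r}(\cV)|_G\longrightarrow B_G\times_{\cL_r(\cW)}\cL_{2r}(\cW).$$
Its linear part at the jet of $x$ is the map
$$\varpi^m\Lambda_x(\cV)/\varpi^{2m}\Lambda_x(\cV)\longrightarrow\varpi^m\Lambda_x(\cW)/\varpi^{2m}\Lambda_x(\cW),$$
whose cokernel has dimension $\rho_G$. This dimension is constant and $B_G$ is reduced. So the image $M_G$ is an equivariant affine bundle of rank $gm-\rho_G$ over $B_G$, and \eqref{eq:jets} gives
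$$[M_G]=[G]\,\LL^{2gm-\dim G-\rho_G}.$$

\emph{Step 3: the projection $\coprod_G M_G\to\cL_{2r}(\cW)|_F$ is bijective on $k$-points.} The $k$-points of the source are the pairs
$$(x\bmod\tau^r,\ h(x)\bmod\tau^{2r}),$$
where $x\in\cV(A)^H$ and $h(x)$ reduces into $F$. Since $\cV(A)^H=\cW(A)^H$, surjectivity follows from \eqref{sss:jets}. For injectivity, suppose that $h(x)\equiv h(x')\bmod\tau^{2r}$. In formal coordinates centered at $x$ and $h(x)$, the morphism $h$ is given by $g$ power series over $A$ in $g$ variables, whose Jacobian determinant at the origin has order at most $\epsilon$. As $2r>2\epsilon$, Hensel's lemma yields a point $x''\in\cV(A)$ with $h(x'')=h(x')$ and $x''\equiv x\bmod\tau^{2r-\epsilon}$. But $h$ is injective on $A$-points, so $x'=x''\equiv x\bmod\tau^r$.

By Lemma \ref{lem:classes}(1) and \eqref{eq:jets}, we conclude that $\sum_G[M_G]=[F]\LL^{2gm-\dim F}$. Multiplying by $\LL^{-2gm-\ell(F)}$ gives \eqref{eq:compare}.
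\end{proof}

\section{Equivariant Kulikov models}\label{sec:kulikov}

\subsection{Definitions}

\begin{definition}
An \emph{equivariant nc-model} of $X$ over $R(d)$ is a regular proper equivariant model $\cY$ of $X(d)$ whose special fiber is a divisor with normal crossings, not necessarily reduced. It is an \emph{equivariant Kulikov model} if $\cK_{\cY}$ is trivial. We call an equivariant nc-model \emph{strict} if we can write
$$\cY_k=\sum_{i\in I}N_iE_i,\qquad \mathrm{div}_{\cY}(\omega)=\sum_{i\in I}\nu_iE_i,$$
where $N_i>0$ and the $E_i$ are non-empty, regular, $\sigma$-stable divisors without common components. The $E_i$ may be disconnected.
\end{definition}

\sss For example, an snc-model of $X$ is a strict equivariant nc-model with $d=1$. In general, put $s=t^{1/d}$. \'Etale locally at a closed point of $\cY_k$, there is a regular system of parameters $y_1,\dots,y_r,w_1,\dots,w_{g+1-r}$ such that $s$ is a unit times a monomial $y_1^{N_1}\cdots y_r^{N_r}$ with positive exponents. We absorb a root of the unit into $y_1$. This gives an \'etale chart to
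\begin{equation}\label{eq:chart}
\Spec R(d)[y_1,\dots,y_r,w_1,\dots,w_{g+1-r}]/(s-y_1^{N_1}\cdots y_r^{N_r}).
\end{equation}
By adjunction, $\cK_{\cY}$ is generated on this chart by
$$\eta=\frac{dy_2}{y_2}\wedge\dots\wedge\frac{dy_r}{y_r}\wedge dw_1\wedge\dots\wedge dw_{g+1-r}.$$
The following reduction is the usual barycentric subdivision; compare \cite[7.2]{dejong}. It is also the first step in \cite[5.3.1]{HN}.

\begin{lemma}\label{lem:strict}
If $X$ has an equivariant Kulikov model over $R(d)$, then it has a strict one. On such a model, the ratio $\nu_i/N_i$ is independent of $i$.
\end{lemma}
\begin{proof}
Let $Z_c\subset\cY$ be the reduced locus where at least $c$ local branches of $\cY_k$ meet. Blow up $Z_{g+1}$, then the strict transform of $Z_g$, and so on down to $Z_2$. This process is equivariant. In a chart \eqref{eq:chart}, once $Z_{c+1}$ has been blown up, the strict transforms of the $c$-fold intersections of the divisors $y_j=0$ are pairwise disjoint. So each step is locally the blow-up of an intersection of branches, and for every $c\geq1$ the components of the final special fiber whose image in $\cY$ has codimension $c$ form a regular $\sigma$-stable divisor. We take for the $E_i$ the $\sigma$-components of these divisors. The multiplicities of the special fiber and of $\omega$ are constant along each $E_i$, by $\sigma$-invariance.

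Each blow-up is covered by charts of the form \eqref{eq:chart}, related to the old ones by unimodular monomial substitutions in the $y_j$. These preserve the $(r-1)$-dimensional $\Q$-vector space spanned by the relative forms $dy_j/y_j$, so they change $\eta$ by a non-zero constant. Thus the logarithmic canonical bundle stays trivial.

Finally, since $X$ is proper and geometrically connected, $\omega$ differs from a generator of this bundle by a factor in $K(d)^\times$. So its divisor is a multiple of the special fiber.
\end{proof}

\subsection{Construction of test models}
\sss Let $\cY$ be a strict equivariant nc-model over $R(d)$. For a non-empty subset $J$ of $I$, put $\cY_J=\cY\setminus\bigcup_{i\notin J}E_i$ and $E_J^o=\cY_J\cap\bigcap_{j\in J}E_j$. For tuples indexed by $J$ we write $\lambda^N=\prod_j\lambda_j^{N_j}$, $N\cdot v=\sum_jN_jv_j$ and $\nu\cdot v=\sum_j\nu_jv_j$. Consider the groups
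$$D_J=\{\lambda\in\Gm^J\mid\lambda^N=1\}\ \subset\ \Gamma_J=\{\lambda\in\Gm^J\mid\lambda^N\in\mu_d\}.$$
They have the same identity component $D_J^\circ$, a torus of dimension $|J|-1$.

On $\cY_J$, the element $s$ generates the line bundle $\bigotimes_{j\in J}\cO(-E_j)^{\otimes N_j}$. Let $\cP_J\to\cY_J$ be the $D_J$-torsor of tuples $(y,(x_j)_{j\in J})$, where $x_j$ is a generator of $y^*\cO(-E_j)$ and $\bigotimes_j x_j^{\otimes N_j}=s$. The image of $x_j$ under $\cO(-E_j)\to\cO$ is a regular function $z_j$ on $\cP_J$. The common zero locus of the $z_j$ is
$$Q_J=\cP_J\times_{\cY_J}E_J^o.$$
This is the space of leading coefficients mentioned in the introduction.

\sss Since $E_j$ is $\sigma$-stable, $\sigma$ lifts to the line bundle $\cO(-E_j)$ by $\sigma_*f=f\circ\sigma^{-1}$. We have $\sigma_*s=\ee(-1/d)s$. Therefore the action of $D_J$ on $\cP_J$ extends to an action of $\Gamma_J$, given by
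$$\lambda\cdot(y,(x_j))=(\sigma^my,(\lambda_j\,\sigma_*^mx_j))\qquad\text{if }\lambda^N=\ee(m/d).$$
It satisfies $\lambda^*z_j=\lambda_jz_j$ and $\lambda^*s=\lambda^Ns$. In particular, it preserves $Q_J$.

\sss Let $v\in\Z_{>0}^J$, set $n=N\cdot v$, and take $A$ and $\tau$ as in \eqref{sss:setup}, so that $s=\tau^n$. We define
$$\cW_v=\{z_j=\tau^{v_j}\text{ for all }j\in J\}\ \subset\ \cP_J\times_{R(d)}A,\qquad
\gamma_v=\big(\ee(v_j/nd)\big)_{j\in J}.$$
Note that $\gamma_v^N=\ee(1/d)$, so that $\gamma_v\in\Gamma_J$.

\begin{prop}\label{prop:models}
\leavevmode
\begin{enumerate}
\item The space $\cW_v$ is a smooth equivariant model of $X(nd)$. Its special fiber is $Q_J$, on which $\sigma$ acts as $\gamma_v$. The order of $\omega$ along each component of the special fiber is $\nu\cdot v$.
\item Fix $n>0$. Gluing the spaces $\cW_v$ along $X(nd)$, for all $J$ and all $v\in\Z_{>0}^J$ with $N\cdot v=n$, gives a test model. (If there is no such $v$, this is $X(nd)$ itself.)
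\end{enumerate}
\end{prop}
\begin{proof}
(1) Over the generic fiber, the equations have the unique solution $x_j=\tau^{v_j}$, so the generic fiber of $\cW_v$ is $X(nd)$. Setting $\tau=0$ gives $Q_J$. Let $\sigma$ act on $\cP_J\times_{R(d)}A$ by $\gamma_v$ on the first factor and by the Galois action on the second. This lifts the diagonal action on $\cY_J\times_{R(d)}A$, and it multiplies $z_j-\tau^{v_j}$ by $\ee(v_j/nd)$. So it preserves $\cW_v$ and extends the Galois action on $X(nd)$.

Take a chart \eqref{eq:chart} at a point of $E_J^o$, in which $y_j$ is an equation for $E_j$ for each $j\in J$. Writing $x_j=\lambda_jy_j$, with $\lambda\in D_J$, trivializes $\cP_J$. The equations of $\cW_v$ become
$$y_j=\lambda_j^{-1}\tau^{v_j},$$
and they imply the equation $s=y^N$. Hence $(\lambda,w)$ is an \'etale chart from $\cW_v$ to the smooth $A$-scheme $D_J\times_k\mathbb{A}_A^{g+1-|J|}$. As $dy_j/y_j=-d\lambda_j/\lambda_j$, the form $\eta$ generates $\Omega^g_{\cW_v/A}$ on this chart. Since $\omega$ is a unit times $\prod_jy_j^{\nu_j}\,\eta$, its order is $\nu\cdot v$.

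(2) There are finitely many $v$ with $N\cdot v=n$. Extend each of them by zero to a tuple indexed by $I$. Then the ideal of $E_i$ generates the ideal $(\tau^{v_i})$ on $\cW_v$, for all $i\in I$. Consider a point of $X(nd)$ with values in the fraction field of a valuation ring that dominates $A$. It has at most one extension to $\cY$. So it extends to $\cW_v$ for at most one $v$, and in at most one way. Thus the glued space is separated.

By properness, a point of $X(K(nd))$ extends to a point $y\in\cY(A)$. Let $v_i$ be the $\tau$-adic order of $y^*E_i$, and let $J=\{i\mid v_i>0\}$. Then $N\cdot v=\ord_\tau(s)=n$, and $x_j=\tau^{v_j}$ defines a lift of $y$ to $\cW_v(A)$.
\end{proof}

\subsection{Computation of the zeta function}
\sss On the special fiber $Q_J$ of $\cW_v$, the generator $\sigma^n$ of $H$ acts as
$$\delta_v=\gamma_v^n=\big(\ee(v_j/d)\big)_{j\in J}.$$
Propositions \ref{prop:fixed} and \ref{prop:models} therefore give
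\begin{equation}\label{eq:sum}
Z_{X,\omega}(T)=\sum_{\emptyset\neq J\subset I}\ \sum_{v\in\Z_{>0}^J}c(v)\,T^{N\cdot v},
\end{equation}
with
\begin{equation}\label{eq:cv}
c(v)=\sum_F\,[F]\,\LL^{g-\dim F-\age(F)-\nu\cdot v/d}.
\end{equation}
Here $\sigma$ acts on $Q_J$ as $\gamma_v$, the sum is over the $\sigma$-components $F$ of the fixed locus $Q_J^{\delta_v}$, and the age is that of $\delta_v$ on $Q_J$.

\begin{theorem}\label{thm:formula}
For every strict equivariant nc-model $\cY$ of $X$ over $R(d)$, we have
$$Z_{X,\omega}(T)=\sum_{\emptyset\neq J\subset I}\Big(\sum_{v\in\{1,\dots,d\}^J}c(v)\,T^{N\cdot v}\Big)\prod_{j\in J}\frac{1}{1-\LL^{-\nu_j}T^{dN_j}}$$
in $\gro\llbr T\rrbr$.
\end{theorem}
\begin{proof}
By \eqref{eq:sum}, it is enough to show that
$$c(v+dv')=c(v)\,\LL^{-\nu\cdot v'}\qquad\text{for all }v\in\Z_{>0}^J,\ v'\in\Z_{\geq0}^J.$$
We have $\delta_{v+dv'}=\delta_v$, so the fixed locus, its dimensions and its ages are the same for $v$ and $v+dv'$. Only the action of $\sigma$ changes, and we must check that this does not affect the classes $[F]$.

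All the elements $\gamma_v$, for $v\in\Z_{>0}^J$, lie in a single coset of $D_J^\circ$ in $\Gamma_J$. Indeed, they lie in the image under $\ee$ of the connected set $\{\xi\in\R^J\mid N\cdot\xi=1/d\}$. The torus $D_J^\circ$ commutes with $\delta_v$, so it preserves each connected component of $Q_J^{\delta_v}$. Hence $\gamma_v$ and $\gamma_{v+dv'}$ define the same $\sigma$-components $F$, and they induce the same automorphism of $F/D_J^\circ$. Since $Q_J$ is a $D_J$-torsor over $E_J^o$, the map $F\to F/D_J^\circ$ is a $D_J^\circ$-torsor. By Lemma \ref{lem:classes}(2), both actions give
$$[F]=(\LL-1)^{|J|-1}[F/D_J^\circ].$$
This proves the theorem.
\end{proof}

\subsection{The unique pole and the Monodromy Property}

\begin{theorem}[Halle--Nicaise]\label{thm:main}
Suppose that $X$ has an equivariant Kulikov model over $R(d)$, for some $d>0$. Then
$$Z_{X,\omega}(T)\in\gro\left[T,\frac{1}{1-\LL^aT^b}\right]_{(a,b)\in\Z\times\Z_{>0},\ a/b=1-\min(\omega)},$$
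and $Z_{X,\omega}(T)$ has exactly one pole, namely $1-\min(\omega)$.
\end{theorem}
\begin{proof}
For any strict equivariant nc-model over any $R(d)$, set $\alpha=\min_i\nu_i/(dN_i)$. On the model provided by Lemma \ref{lem:strict}, all the ratios $\nu_i/(dN_i)$ are equal to $\alpha$, so Theorem \ref{thm:formula} shows that $Z_{X,\omega}(T)\in\mathcal{R}_{\{-\alpha\}}$. It remains to identify $\alpha$ and to check that $-\alpha$ is a pole.

Let $P\colon\gro\to\Z[u,u^{-1}]$ be the ring morphism that forgets the action and takes the virtual Poincar\'e polynomial. It sends $\LL$ to $u^2$, and the class of a non-empty space of dimension $m$ to a polynomial of degree $2m$ with positive leading coefficient. Take any strict equivariant nc-model, and let $n$ be divisible by all the $dN_i$. If $N\cdot v=n$, then $P$ sends each term of \eqref{eq:cv} to a Laurent polynomial with positive leading coefficient, of degree
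$$2\big(g-\age(F)-\nu\cdot v/d\big)\le 2(g-\alpha n).$$
This bound is attained: take $J=\{i\}$ with $\nu_i/(dN_i)=\alpha$ and $v=n/N_i$, so that $\delta_v=1$ and $Q_J\neq\emptyset$. Therefore
\begin{equation}\label{eq:degree}
\deg P\Big(\int_{X(n)}|\omega|\Big)=2(g-\alpha n)
\end{equation}
for all sufficiently divisible $n$. So $\alpha$ depends neither on the model nor on $d$. Computing it on an snc-model of $X$ gives $\alpha=\min(\omega)-1$.

The polynomials $1-u^{2a}T^b$ and $1-u^{2a'}T^{b'}$ are coprime in $\Q(u)[T]$ when $a/b\neq a'/b'$. If $-\alpha$ were not a pole, then the image of $Z_{X,\omega}(T)$ under $P$ would have two coprime denominators, so it would be a polynomial in $T$. This contradicts \eqref{eq:degree}.
\end{proof}

\sss\label{sss:hodge} For the passage to monodromy eigenvalues we use the following description of the last step of the limit Hodge filtration. Let $\cX$ be an snc-model of $X$ and let $m$ be sufficiently divisible. Let $\cX'$ be the normalization of $\cX\times_RR(m)$, and let $\cK'$ be the pullback of $\cK_{\cX}$ to $\cX'$. Then there is an isomorphism
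$$H^0(\cX',\cK')\otimes_{R(m)}k\ \cong\ F^gH^g(X\times_KK^a,\C)$$
under which the Galois action of $\sigma$ on the left corresponds to the semisimple part of its action on the right. This goes back to Steenbrink \cite{steenbrink} for families over a disk. Over $R$, it is derived in \cite[\S2.2]{StVo} from the comparison and degeneration theorems of Illusie, Kato and Nakayama \cite[\S\S6--7]{IKN}. As observed in \cite[3.3.2]{HN}, the projectivity assumed in \cite{StVo} plays no role in this statement, which does not involve the weight filtration.

\begin{cor}[Halle--Nicaise]\label{cor:MP}
If $X$ has an equivariant Kulikov model over $R(d)$ for some $d>0$, then $X$ has the Monodromy Property.
\end{cor}
\begin{proof}
Put $q=1-\min(\omega)$. By Theorem \ref{thm:main}, it suffices to show that $\ee(q)$ is an eigenvalue of $\sigma$. We use the notation of \eqref{sss:min} and \eqref{sss:hodge}, with $mq\in\Z$. The divisor of the rational section $t^q\omega$ of $\cK'$ is the pullback of $\sum_i(\nu_i+qN_i)E_i$. These coefficients are non-negative, and at least one of them is zero. So $t^q\omega$ is a global section of $\cK'$ that is not divisible by $t^{1/m}$. Its class in $H^0(\cX',\cK')\otimes_{R(m)}k$ is therefore non-zero, and $\sigma^*$ multiplies it by $\ee(q)$ because $\omega$ is defined over $K$.
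\end{proof}

\begin{example}
Let $E$ be a complex elliptic curve with volume form $\omega_E$, and let $\sigma$ act on $\cY=E\times_kR(2)$ by $-1$ on $E$ and by the Galois action on $R(2)$. Then $\cY$ is an equivariant Kulikov model of the quadratic twist $X$ of $E\times_k K$, and $\omega=t^{1/2}\omega_E$ is defined over $K$. There is one component, with $N=\nu=1$, and $Q_J=E$. For $v=1$, the fixed locus consists of four points of age $1/2$, so $c(1)=4$. For $v=2$ it is all of $E$, so $c(2)=[E]\LL^{-1}$. Theorem \ref{thm:formula} gives
$$Z_{X,\omega}(T)=\frac{4T+[E]\LL^{-1}T^2}{1-\LL^{-1}T^2},$$
with unique pole $-1/2$. The minimal snc-model of $X$, of type $I_0^*$, has four components with $N=\nu=1$. They produce the additional candidate pole $-1$, which never appears in the computation on $\cY$.
\end{example}

\end{document}
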